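\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Definitions and Notation}
\newtheorem{basic}[thm]{Basic Properties}
\numberwithin{equation}{thm}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\sO}{\mathscr O}
\newcommand{\sP}{\mathscr P}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Maximal non-degeneration of the CR Fr\"olicher spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectral sequence from Kohn--Rossi cohomology to de~Rham cohomology degenerates at $E_2$ on closed Sasakian manifolds. It is shown that no part of this degeneration holds for all strictly pseudoconvex CR manifolds. In every dimension there is a Sasakian manifold with arbitrarily small embeddable deformations on which every differential allowed by its bidegree is non-zero. The construction also determines which differentials can occur on strongly pseudoconvex K\"ahler manifolds and on resolutions of isolated singularities.
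\end{abstract}

\maketitle

\section{Introduction}

The Fr\"olicher spectral sequence compares the Dolbeault and de~Rham cohomology of a compact complex manifold. It degenerates at $E_1$ in the K\"ahler case, while in general it may degenerate arbitrarily late \cite{BR14}.

A closed strictly pseudoconvex CR manifold $M$ of dimension $2n+1$ carries a similar spectral sequence,
\[
E_1^{p,q}=H^{p,q}(M)\ \Longrightarrow\ H^{p+q}(M,\bC),\qquad 0\le p\le n+1,\quad 0\le q\le n,
\]
starting from Kohn--Rossi cohomology. It goes back to Tanaka \cite{Tan75}, and its description through the bigraded Rumin complex is known as the Garfield spectral sequence \cite{GL98,Gar01}. For embeddable $M$ the first page is infinite dimensional. Case \cite[\S18]{Cas} proved that the second page is finite dimensional, proposed it as the CR analogue of Dolbeault cohomology, and obtained the \emph{CR Fr\"olicher inequalities}
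\[
b_k(M)\le\sum_{p+q=k}\dim E_2^{p,q}.
\]
He also proved that equality holds on Sasakian manifolds. This leaves the question of how much of the degeneration at $E_2$ remains without the Sasakian assumption. One might expect some of it to remain, since every embeddable $M$ bounds a K\"ahler manifold. The answer is that none of it does.

Call a triple of integers $(p,q,r)$ \emph{admissible} if $r\ge1$ and both $(p,q)$ and $(p+r,q-r+1)$ lie in $[0,n+1]\times[0,n]$. For all other triples with $r\geq 1$ the differential $d_r^{p,q}$ vanishes trivially.

\begin{thm}\label{thm:main}
For every $n\ge1$ there is a smooth family $M_\rho$, $0\le\rho<\rho_0$, of closed, connected, embeddable, strictly pseudoconvex CR manifolds of dimension $2n+1$ such that $M_0$ is Sasakian and, for every $\rho>0$ and every admissible $(p,q,r)$, the differential
\[
d_r^{p,q}\colon E_r^{p,q}(M_\rho)\longrightarrow E_r^{p+r,q-r+1}(M_\rho)
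\]
is non-zero.
\end{thm}

In particular, for $\rho>0$ the sequence degenerates only at $E_{n+2}$, the last possible page, and the CR Fr\"olicher inequality is strict for every $1\le k\le 2n$. Degeneration at $E_2$ is therefore not an open condition. By Gray stability it is not determined by the contact structure either.

The closest earlier results come from singularity theory. The holomorphic Poincar\'e lemma may fail at a singular point \cite{Rei67,Sai71}, also for forms defined on the smooth locus \cite{Wah85,Jor}. Dimca \cite{Dim91} related the degeneration at $E_2$ of the pole order spectral sequence of an isolated hypersurface singularity to weighted homogeneity. These results are not stated for CR manifolds, but the existence of \emph{some} non-zero higher differential should be regarded as implicit in them. They concern the bottom row or the two middle degrees. What is new in Theorem~\ref{thm:main} is that every length occurs in every bidegree, and on a single manifold.

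The spectral sequence is reviewed in \S\ref{sec:ss}, where the non-vanishing of a differential is reduced to that of an integral. For hypersurface singularities this integral is computed in \S\ref{sec:res}, by a local version of a formula of Carlson and Griffiths \cite{CG80}. The middle degree is treated in \S\ref{sec:middle}, using Griffiths' reduction of pole order \cite{Gri69} and polynomials of the kind with which Malgrange \cite{Mal73} produced large Jordan blocks of monodromy. In \S\ref{sec:all} the remaining degrees are reached and the examples are combined. The last section, \S\ref{sec:inside}, records what the same forms say about the complex manifold bounded by $M_\rho$.

\begin{notation}
Throughout, $N=n+1$. The complex of smooth complex valued forms is denoted by $A^\bullet$. On a complex manifold $F^pA^\bullet$ consists of the forms of holomorphic degree at least $p$, and $F^p\Omega^\bullet=\Omega^{\ge p}$. Contraction with a vector field $\delta$ is written $i_\delta$.

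On $\bC^{m+1}$ set $dz=dz_0\wedge\dots\wedge dz_m$. The \emph{weight} of a homogeneous polynomial form is computed by giving each $z_i$ and each $dz_i$ weight $1$. If $f$ has an isolated critical point at $0$, then
\[
\Res_f(g)=\Res_0\begin{bmatrix} g\,dz\\ \partial_0f,\dots,\partial_mf\end{bmatrix}
\]
is the Grothendieck residue. It depends only on the class of $g$ in the Milnor algebra $\sO_{\bC^{m+1},0}/(\partial_0f,\dots,\partial_mf)$.
\end{notation}

\section{The CR Fr\"olicher spectral sequence}\label{sec:ss}

Let $M$ be a closed strictly pseudoconvex CR manifold of dimension $2N-1$. The $1$-forms that annihilate $T^{0,1}M$ form a bundle of rank $N$ and generate a differential ideal in $A^\bullet(M)$. Let $F^p$ be the $p$-th power of this ideal. Then
\[
F^p\wedge F^{p'}\subseteq F^{p+p'}\qquad\text{and}\qquad F^{N+1}=0.
\]
Our spectral sequence is that of the filtered complex $(A^\bullet(M),F)$ \cite{Tan75}. Replacing the de~Rham complex by the Rumin complex does not change it from $E_1$ on \cite{GL98,Cas}. If $M$ is a real hypersurface in a complex manifold, then restriction of forms to $M$ preserves $F$.

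\begin{lem}\label{lem:detect}
Let $r\ge1$ and suppose that
\begin{equation}\label{eq:pair}
\begin{aligned}
x&\in F^pA^{p+q}, & dx&\in F^{p+r},\\
y&\in F^{N-p-r}A^{2N-2-p-q},\qquad & dy&\in F^{N-p}.
\end{aligned}
\end{equation}
If $\int_Mdx\wedge y\ne0$, then both $d_r^{p,q}$ and $d_r^{N-p-r,\,N-2-q+r}$ are non-zero on $M$.
\end{lem}

\begin{proof}
The form $x$ defines a class in $E_r^{p,q}$. If $d_r[x]=0$, then $dx=x_1+dx_2$ with $x_1\in F^{p+r+1}$ and $x_2\in F^{p+1}$. Both $x_1\wedge y$ and $x_2\wedge dy$ lie in $F^{N+1}=0$, so the integral vanishes by Stokes' theorem. Since $\int_Mdx\wedge y=\pm\int_Mdy\wedge x$, the same argument applies to $y$.
\end{proof}

\begin{defn}\label{def:conical}
A \emph{conical germ} of dimension $N$ is a germ $Y$ of an $N$-dimensional complex submanifold of a blow-up $\Bl_0\bC^\ell$ along a non-empty compact manifold $E=Y\cap\bP^{\ell-1}$, where the intersection with the exceptional divisor is transversal. It is \emph{connected} if $E$ is. Its \emph{links} are the manifolds $M=Y\cap\{|z|=\rho\}$ for small $\rho>0$.

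A \emph{witness of type $(p,q,r)$} on $Y$ is a pair of forms, $x$ on $Y$ and $y$ on $Y\setminus E$, that satisfies \eqref{eq:pair} and has $\int_Mdx\wedge y\ne0$. The form $dx\wedge y$ is closed, because $dx\wedge dy\in F^{N+r}=0$. Hence the integral depends only on the homology class of $M$ in $Y\setminus E$, and in particular not on $\rho$.
\end{defn}

\begin{lem}\label{lem:family}
The links of a conical germ form a smooth family of embeddable strictly pseudoconvex CR manifolds. The family extends to $\rho=0$ with a Sasakian fiber.
\end{lem}

\begin{proof}
View $\Bl_0\bC^\ell$ as the total space of $\sO(-1)$, with local base coordinates $v$ and fiber coordinate $t$. If $Y$ is given by $G(v,t)=0$, then its dilation $\rho^{-1}Y$ is given by $G(v,\rho t)=0$. By transversality these equations define a smooth family of complex submanifolds of $\{|z|<2\}$ for small $\rho\ge0$. The member at $\rho=0$ is open in the total space of $\sO_E(-1)$. It meets the unit sphere transversally in the unit circle bundle of $\sO_E(-1)$, which is Sasakian. The nearby members therefore also meet the sphere transversally, and these intersections are the dilated links. They are strictly pseudoconvex because $|z|^2$ is strictly plurisubharmonic.
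\end{proof}

Witnesses will be obtained from meromorphic forms by means of the pole order filtration \cite{Gri69}, \cite[\S3.1]{Del71}. We need the following facts about it.

\begin{basic}\label{basic}
Let $Y$ be a smooth hypersurface in a complex manifold $B$, with local equation $f$. Set
\[
\sP^j=\Omega_B^{j+1}(*Y)/\Omega_B^{j+1}.
\]
For $p\ge0$ let $F^p\sP^j$ be the image of the forms with a pole of order at most $j+1-p$. Locally, and up to non-zero constants in the differentials, $\Gr_F^p\sP^\bullet$ is the complex
\begin{equation}\label{eq:koszul}
\Omega_B^{p+1}|_Y\xrightarrow{\ df\wedge\ }\Omega_B^{p+2}|_Y\xrightarrow{\ df\wedge\ }\cdots,
\end{equation}
beginning in degree $p$. It resolves $\Omega_Y^p$ because $df$ has no zeros on $Y$. So the map $\Omega_Y^\bullet\to F^0\sP^\bullet$, $\alpha\mapsto\alpha\wedge df/f$, is a filtered quasi-isomorphism. It commutes with restriction to submanifolds of $B$ transversal to $Y$.

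Now let $\Phi$ be a meromorphic $m$-form on $B$, holomorphic away from $Y$, such that
\begin{equation}\label{eq:orders}
\text{$\Phi$ has pole order $\le m-p$,\qquad $d\Phi$ has pole order $\le m+1-p-r$.}
\end{equation}
Then $\Phi$ is a cocycle of degree $m-1$ in $F^p\sP^\bullet/F^{p+r}\sP^\bullet$. By the Dolbeault lemma its class is represented by a form
\[
x\in F^pA^{m-1}(Y)\quad\text{with}\quad dx\in F^{p+r},
\]
unique modulo $F^{p+r}+dF^p$. We say that $x$ \emph{represents} $\Phi$.

The projection $F^p/F^{p+r}\to\Gr^p_F$ and the connecting morphism $F^p/F^{p+r}\to\Gr_F^{p+r}[1]$ are natural. Therefore the Dolbeault classes of the components of $x$ and $dx$ of holomorphic degrees $p$ and $p+r$ are those given, through \eqref{eq:koszul}, by the polar parts of $\Phi$ and $d\Phi$ of the orders in \eqref{eq:orders}.
\end{basic}

\section{A residue formula}\label{sec:res}

Let $f$ define an isolated hypersurface singularity at $0\in\bC^{m+1}$, where $m\ge1$. Let $B$ be a small punctured ball, $U=B\cap\{f=0\}$, and $M=U\cap S$ for a small sphere $S$ centered at $0$.

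Let $g$ be a holomorphic function, and let $\delta$ be a holomorphic vector field with $\delta f=hf$ for a holomorphic $h$. Then $df\wedge i_\delta dz=hf\,dz$ vanishes on $U$. So for $1\le k\le m$ the forms $g\,dz/f^k$ and $i_\delta dz/f^{m+1-k}$ define, through \eqref{eq:koszul}, classes
\[
\alpha\in H^{k-1}(U,\Omega_U^{m+1-k})\qquad\text{and}\qquad\beta\in H^{m-k}(U,\Omega_U^{k-1}).
\]
Their product may be integrated over $M$, since $\dbar=d$ on forms of holomorphic degree $m$ on $U$.

\begin{thm}\label{thm:res}
There is a constant $c\ne0$, depending only on $m$ and $k$, such that
\[
\int_M\alpha\wedge\beta=c\,\Res_f(gh).
\]
\end{thm}

\begin{proof}
We write $\doteq$ for equality up to such a constant. On $B$ set
\[
\xi=|df|^{-2}\sum_i\overline{\partial_if}\;\partial_i,\qquad K=\dbar\, i_\xi+i_\xi\dbar .
\]
Then $df(\xi)=1$, and up to sign $K$ is contraction with $\dbar\xi$. It is an even derivation of bidegree $(-1,1)$, it commutes with $\dbar$ and $i_\xi$, and $K(df)=0$. In particular, $K$ also acts on the forms on $U$.

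Let $\eta$ be a holomorphic section of $\Omega_B^{p+q+1}|_U$ with $df\wedge\eta=0$. For every $j\ge0$ we have
\[
K^j\eta=df\wedge i_\xi K^j\eta\qquad\text{and}\qquad\dbar(i_\xi K^j\eta)=K^{j+1}\eta .
\]
Thus, in the Dolbeault resolution of \eqref{eq:koszul}, $\eta$ is cohomologous to a non-zero multiple of $df\wedge i_\xi K^q\eta$. So its class in $H^q(U,\Omega_U^p)$ is a non-zero multiple of the class of $K^qi_\xi\eta$. Setting $\Theta=i_\xi dz$ and $\Psi=i_\xi i_\delta dz$, we obtain
\[
\alpha\doteq[\,gK^{k-1}\Theta\,],\qquad\beta\doteq[\,K^{m-k}\Psi\,].
\]
If $i+j=m-2$, then $K^i\Theta\wedge K^j\Psi$ has holomorphic degree $m+1$ and so vanishes on $U$. Applying $K$ gives $K^{i+1}\Theta\wedge K^j\Psi=-K^i\Theta\wedge K^{j+1}\Psi$ on $U$. Hence
\begin{equation}\label{eq:moved}
\int_M\alpha\wedge\beta\doteq\int_Mg\,\Theta\wedge K^{m-1}\Psi .
\end{equation}

Next we work on $B$. The vector field $\delta-hf\xi$ and the values of $\dbar\xi$ lie in $\ker df$, which has rank $m$. Contracting $dz$ with $m+1$ vectors from this bundle gives zero, so
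\[
\dbar K^{m-1}\Psi=K^mi_\delta dz=hf\,K^mi_\xi dz .
\]
Since $dz=df\wedge\Theta$, the form
\[
\psi=\frac{g\,dz}{f}\wedge K^{m-1}\Psi=\frac{df}{f}\wedge g\,\Theta\wedge K^{m-1}\Psi
\]
satisfies $d\psi=\pm gh\,dz\wedge K^mi_\xi dz$ on $B\setminus U$. Apply Stokes' theorem on $S\cap\{|f|\ge\epsilon\}$ and let $\epsilon\to0$. As $S$ is transversal to $U$, the boundary term tends to $\pm2\pi i$ times the right hand side of \eqref{eq:moved}. Therefore
\[
\int_M\alpha\wedge\beta\doteq\int_Sgh\,dz\wedge K^mi_\xi dz .
\]
Finally,
\[
K^mi_\xi dz\doteq|df|^{-2m-2}\sum_i(-1)^i\,\overline{\partial_if}\ \bigwedge_{j\ne i}d\,\overline{\partial_jf},
\]
so the last integral is the Bochner--Martinelli expression for $\Res_f(gh)$ \cite[Ch.~5, \S1]{GH78}.
\end{proof}

\section{Differentials in the middle degree}\label{sec:middle}

Fix integers $1\le r\le m$ and set
\[
a=m+2,\qquad D=ra,\qquad\mu=(z_0\cdots z_r)^a,\qquad f_0=\sum_{i=0}^mz_i^D,\qquad f=f_0+\mu .
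\]
The monomial $\mu$ has degree $D+a>D$, so $f$ has an isolated critical point at $0$. We keep the notation $U$ and $M$ of \S\ref{sec:res}. The identity
\[
\mu^r=z_0^D\cdots z_r^D
\]
lets us lower the order of a pole in two different ways. The difference between the two reductions will produce a differential of length $r$.

\begin{lem}\label{lem:forms}
Let $w$ be a monomial, $k\ge1$ an integer, and $J=k+r-1$. There are a meromorphic $m$-form $\Phi_{w,k}$ and constants $A,A'$ with the following properties.
\begin{enumerate}
\item $d\Phi_{w,k}=(A-A'z_0^D)\,w\,dz/f^k$.
\item Up to terms with poles of lower order, $\Phi_{w,k}$ equals $i_\delta dz/(Jf^J)$, where $\delta$ is a polynomial vector field with
\[
\delta f=w\,(r\mu^{r-1}+\mu^r/z_1^D)\,f.
\]
\item If $w\,dz$ has weight greater than $kD$, then $A\ne0$, and $\Phi_{w,k}$ is a sum of terms $\eta/f^j$, where $j\le J$ and $\eta$ is a homogeneous polynomial form of weight greater than $jD$.
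\end{enumerate}
\end{lem}

\begin{proof}
Let $e=\sum_iz_i\partial_i$. Then $ef=Df+a\mu$, and $z_i\partial_if=Dz_i^D+a\mu$ for $i\le r$. So the vector fields $\delta_0=e/a$ and $\delta_i=(z_i\partial_i-e)/D$, for $1\le i\le r$, satisfy
\begin{equation}\label{eq:fields}
\delta_0f=\mu+rf,\qquad\delta_if=z_i^D-f .
\end{equation}
Let $\delta_*$ be one of them, and write $\delta_*f=\nu+\lambda f$ as in \eqref{eq:fields}. If $\omega$ is a monomial times $dz$, then $d\,i_{\delta_*}\omega=\kappa\,\omega$ for a constant $\kappa$, and for $j\ge1$,
\begin{equation}\label{eq:reduce}
\frac{\nu\,\omega}{f^{j+1}}=\frac{\kappa-j\lambda}{j}\cdot\frac{\omega}{f^j}-d\Bigl(\frac{i_{\delta_*}\omega}{jf^j}\Bigr).
\end{equation}

Start with $T=\mu^rw\,dz/f^{k+r}$. First apply \eqref{eq:reduce} $r$ times with $\delta_0$, each time removing a factor $\mu$. Then start again from $T$ and apply it with $\delta_1,\dots,\delta_r$ in turn, removing the factors $z_1^D,\dots,z_r^D$ of $\mu^r$. This gives
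\[
T=A\,\frac{w\,dz}{f^k}-d\Phi_1=A'\,\frac{z_0^Dw\,dz}{f^k}-d\Phi_2 ,
\]
and $\Phi_{w,k}=\Phi_1-\Phi_2$ satisfies (1).

Only the first step of each reduction contributes a pole of order $J$. So we may take
\[
\delta=w\mu^{r-1}\delta_0-w(\mu^r/z_1^D)\,\delta_1,
\]
and (2) follows from \eqref{eq:fields}.

Suppose that $w\,dz$ has weight $kD+b$ with $b>0$. In the step of the first reduction that ends at pole order $j$, where $k\le j\le J$, the form $\omega=\mu^{j-k}w\,dz$ has weight $jD+b+(j-k)a$. Here $\kappa$ is this weight divided by $a$, and $\lambda=r$. Hence
\[
\kappa-j\lambda=b/a+j-k>0,
\]
and so $A\ne0$. In the corresponding step of the second reduction, $\omega$ has weight $jD+b+ra$. Contraction with $\delta_*$ preserves weights, which proves (3).
\end{proof}

Now let $0\le p\le m-r$ and set
\[
k=m+1-p-r,\qquad w=\prod_{i\le r}z_i^{a-2}\prod_{i>r}z_i^{D-2},\qquad\Phi=\Phi_{w,k},\qquad\Phi'=\Phi_{1,p+1}.
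\]
The weight of $w\,dz$ is
\[
(r+1)(a-1)+(m-r)(D-1)=(m+1-r)D+1>kD,
\]
so Lemma~\ref{lem:forms}(3) applies to $\Phi$. The form $\Phi$ satisfies \eqref{eq:orders}, and $\Phi'$ satisfies it with $m-p-r$ in place of $p$.

\begin{thm}\label{thm:middle}
Let $x$ and $y$ be any forms on $U$ that represent $\Phi$ and $\Phi'$. Then they satisfy \eqref{eq:pair} with $N=m$ and $q=m-1-p$, and
\[
\int_Mdx\wedge y\ne0 .
\]
\end{thm}

\begin{proof}
The first assertion follows from \ref{basic}. Only the components of $dx$ and $y$ of holomorphic degrees $p+r$ and $m-p-r$ contribute to $dx\wedge y$. By \ref{basic} and Lemma~\ref{lem:forms}, their Dolbeault classes are non-zero multiples of the classes $\alpha$ and $\beta$ of \S\ref{sec:res}, with
\[
g=(A-A'z_0^D)\,w,\qquad h=r\mu^{r-1}+\mu^r/z_1^D,\qquad A\ne0 .
\]
By Theorem~\ref{thm:res} it is enough to show that $\Res_f(gh)\ne0$.

In the Milnor algebra we have $z_i^D=-\mu/r$ for $i\le r$. Therefore
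\[
\mu^r=z_0^D\cdots z_r^D=(-\mu/r)^{r+1}.
\]
As $\mu$ lies in the maximal ideal, this forces $\mu^r=0$. The monomial $\mu^r/z_1^D=z_0^Dz_2^D\cdots z_r^D$ has class $(-\mu/r)^r=0$, and $z_0^D\mu^{r-1}$ has class $0$ as well. Hence, in the Milnor algebra,
\[
gh=rA\,w\mu^{r-1}=rA\,\sigma,\qquad\text{where }\sigma=(z_0\cdots z_m)^{D-2}.
\]

To compute $\Res_f(\sigma)$, let $f_t(z)=t^{-D}f(tz)=f_0+t^a\mu$. The form $\sigma\,dz$ has weight $(m+1)(D-1)$, so the substitution $z\mapsto tz$ shows that $\Res_{f_t}(\sigma)=\Res_f(\sigma)$ for $t\ne0$. For small $t$ the origin is the only critical point of $f_t$ in the closed unit ball, so the residue is continuous at $t=0$. Thus
\[
\Res_f(\sigma)=\Res_{f_0}(\sigma)=D^{-m-1}\ne0 .\qedhere
\]
\end{proof}

Together with Lemma~\ref{lem:detect}, the case $r=m=N$ and $p=0$ already gives the longest possible differential.

\begin{cor}
On every sufficiently small link of
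\[
z_0^{N(N+2)}+\dots+z_N^{N(N+2)}+(z_0\cdots z_N)^{N+2}=0
\]
the differential $d_N\colon E_N^{0,N-1}\to E_N^{N,0}$ is non-zero.\qed
\end{cor}

\section{Differentials in all degrees}\label{sec:all}

We next increase the dimension while keeping the bidegree fixed. The weight estimate in Lemma~\ref{lem:forms}(3) is what makes this possible.

\begin{thm}\label{thm:raise}
Let $p\ge0$, $1\le r\le q+1$, and $p+q\le N-1$. Then some connected conical germ of dimension $N$ carries a witness $(x,y)$ of type $(p,q,r)$ such that $x$ pulls back to zero on $E$.
\end{thm}

\begin{proof}
Set $m=p+q+1$ and $s=N-m\ge0$. Then $1\le r\le m$ and $0\le p\le m-r$, so we have $f$, $\Phi$ and $\Phi'$ as in \S\ref{sec:middle}.

Let $B$ be the total space of $\sO(-1,-1)$ on $\bP^m\times\bP^s$. It is the strict transform of the cone of rank one tensors in $\Bl_0(\bC^{m+1}\otimes\bC^{s+1})$. Write its points locally as $t\,v\otimes u$, with one coordinate of $v$ and one of $u$ normalized to $1$. Consider the morphism
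\[
\pi\colon B\to\bC^{m+1},\qquad t\,v\otimes u\mapsto\tau v,\quad\text{where }\tau=tu_0 .
\]
Then $\pi^*f=\tau^DG$ with $G=f_0(v)+\tau^a\mu(v)$. The equations $G=0$ define a hypersurface $Y\subset B$. It is smooth near the zero section and meets it transversally in $E=\{f_0=0\}\times\bP^s$. So $Y$ is a conical germ of dimension $N$.

If $\eta$ is a homogeneous polynomial form of weight $jD+b$, then
\[
\pi^*\Bigl(\frac{\eta}{f^j}\Bigr)=\frac{\tau^b\,\eta(v)+\tau^{b-1}d\tau\wedge(i_e\eta)(v)}{G^j},
\]
where $e$ is the Euler field. Every term of $\Phi$ has $b\ge1$. Hence $\pi^*\Phi$ has poles only along $Y$, it satisfies \eqref{eq:orders}, and it pulls back to zero on the zero section. Let $x$ be a form on $Y$ that represents it. By \ref{basic}, $x|_E=x_1+dx_2$ with $x_1\in F^{p+r}$ and $x_2\in F^p$. Extend $x_1$ and $x_2$ to $Y$ within the same steps of the filtration, and subtract $x_1+dx_2$ from $x$. Then $x|_E=0$, and $x$ still represents $\pi^*\Phi$.

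It remains to find $y$. The fiber of $B\to\bP^s$ over $[1:0:\dots:0]$ is $\Bl_0\bC^{m+1}$. It is transversal to $Y$, and $\pi$ restricts to the blow-down on it. This identifies the punctured hypersurface $U$ of \S\ref{sec:middle} with a closed submanifold
\[
\iota\colon U\hookrightarrow Y\setminus E
\]
of codimension $s$, and $\iota^*x$ represents $\Phi$. Let $y_0$ represent $\Phi'$ on $U$. Push-forward of currents raises bidegrees by $(s,s)$. So $\iota_*y_0$ has degree $2N-2-p-q$, lies in $F^{N-p-r}$, and has differential in $F^{N-p}$.

By the Dolbeault lemma for currents, the inclusion of smooth forms into currents is a filtered quasi-isomorphism. Applied to $F^{N-p-r}/F^{N-p}$, this gives a smooth form $y$ on $Y\setminus E$ that satisfies \eqref{eq:pair}, and currents $y_1\in F^{N-p}$ and $y_2$, such that
\[
y=\iota_*y_0+y_1+dy_2 .
\]
Now $dx\wedge y_1\in F^{N+r}=0$ and $dx\wedge dy_2$ is exact. Therefore $dx\wedge y$ is cohomologous to $\iota_*(d\iota^*x\wedge y_0)$. A link $M$ of $Y$ meets $U$ transversally in a link of $f$, so
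\[
\int_Mdx\wedge y=\pm\int_{M\cap U}d\iota^*x\wedge y_0\ne0
\]
by Theorem~\ref{thm:middle}. If $Y$ is not connected, replace it by a component on which the integral is non-zero.
\end{proof}

Different germs can be combined by taking a common branched cover.

\begin{lem}\label{lem:cover}
Let $(Y_1,E_1)$ and $(Y_2,E_2)$ be connected conical germs of dimension $N\ge2$. There are a connected conical germ $(Y,E)$ of dimension $N$ and holomorphic maps $\phi_i\colon Y\to Y_i$ with $\phi_i^{-1}(E_i)=E$, under which every witness pulls back to a witness of the same type.
\end{lem}

\begin{proof}
Let $Y_i\subset\Bl_0\bC^{\ell_i}$. Choose linear surjections $\lambda_i\colon\bC^{\ell_i}\to\bC^N$ with $\bP(\ker\lambda_i)\cap E_i=\emptyset$. They induce maps $Y_i\to\Bl_0\bC^N$ under which the exceptional divisor pulls back to the reduced divisor $E_i$. The restrictions $E_i\to\bP^{N-1}$ are finite and surjective.

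After composing $\lambda_2$ with a general element of $\mathrm{GL}_N(\bC)$, the two maps $E_i\to\bP^{N-1}$ are transversal, by Kleiman's theorem on general translates \cite{Kle74}. The two maps $Y_i\to\Bl_0\bC^N$ are then transversal along the exceptional divisors, since each is an isomorphism in the normal direction. Let $E$ be a connected component of $E_1\times_{\bP^{N-1}}E_2$, and let $Y$ be the germ of $Y_1\times_{\Bl_0\bC^N}Y_2$ along $E$. Then $Y$ is smooth of dimension $N$, and $E$ is a smooth divisor in it.

The coordinates of the map $Y\to\bC^{\ell_1+\ell_2}$ generate the ideal of $E$. So the map lifts to $\Bl_0\bC^{\ell_1+\ell_2}$, transversally to the exceptional divisor. The rational map from this blow-up to $\Bl_0\bC^{\ell_1}\times\Bl_0\bC^{\ell_2}$ is defined near the image of $E$, and its composite with the lift is the inclusion of $Y$. Hence the lift is an embedding, and $Y$ is a conical germ.

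Let $\phi_i$ be the projections. Each $E\to E_i$ is finite of some degree $c_i>0$, and the normal bundle of $E$ is the pull-back of that of $E_i$. So $\phi_i$ takes the homology class of a link of $Y$ to $c_i$ times that of a link of $Y_i$. Pull-back preserves \eqref{eq:pair} and multiplies the integral by $c_i$.
\end{proof}

\begin{cor}\label{cor:universal}
For every $N\ge2$ there is a connected conical germ $(Y,E)$ of dimension $N$ that carries a witness $(x,y)$ with $x|_E=0$ of each type $(p,q,r)$ with $p\ge0$, $1\le r\le q+1$ and $p+q\le N-1$.
\end{cor}

\begin{proof}
There are finitely many such types. Apply Theorem~\ref{thm:raise} to each, and then use Lemma~\ref{lem:cover} repeatedly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y$ be as in Corollary~\ref{cor:universal}, and let $M_\rho$ be the family given by Lemma~\ref{lem:family}. Take $\rho_0$ small enough for all the witnesses to be defined. Let $(p,q,r)$ be admissible.

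If $p+q\le N-1$, then $Y$ carries a witness of type $(p,q,r)$, and $d_r^{p,q}\ne0$ by Lemma~\ref{lem:detect}. Otherwise set $p'=N-p-r$ and $q'=N-2-q+r$. Admissibility gives $p'\ge0$ and $r\le q'+1$, and we have
\[
p'+q'=2N-2-p-q\le N-1.
\]
So $Y$ carries a witness of type $(p',q',r)$. The second differential that it detects in Lemma~\ref{lem:detect} is $d_r^{p,q}$.
\end{proof}

\section{Inside the link}\label{sec:inside}

The form $x$ of a witness extends across $E$. It therefore also detects differentials in two spectral sequences attached to the interior. For these there are constraints coming from known theorems, and we find that no other differential is forced to vanish.

\begin{thm}
Let $N\ge2$, $p\ge0$ and $1\le r\le q+1$. The Fr\"olicher differential $d_r^{p,q}$ is non-zero on some strongly pseudoconvex K\"ahler manifold of dimension $N$ if and only if $p+q\le N-1$. There is one such manifold on which all these differentials are non-zero.
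\end{thm}

\begin{proof}
By Ohsawa's theorem \cite{Ohs81}, on such a manifold the groups $H^k(\bC)$ and $\bigoplus_{p+q=k}H^q(\Omega^p)$ have the same finite dimension for $k>N$. So no non-zero differential ends in total degree greater than $N$.

Conversely, let $Y$ be as in Corollary~\ref{cor:universal}. For small $\rho$ the manifold $Y\cap\{|z|<\rho\}$ is K\"ahler and strongly pseudoconvex. The form $x$ of a witness of type $(p,q,r)$ defines a class in its $E_r^{p,q}$. By the proof of Lemma~\ref{lem:detect}, $d_r[x]$ has non-zero restriction to a smaller link.
\end{proof}

Finally, let $\pi\colon Y\to X$ be a projective log resolution of a normal isolated singularity $(X,0)$ of dimension $N\ge2$. Assume that $\pi$ is an isomorphism away from $0$, and let $E=\pi^{-1}(0)_{\mathrm{red}}$. Consider the spectral sequence of the filtered complex $\Omega^\bullet_Y(\log E)(-E)$ in the analytic topology,
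\[
E_1^{p,q}=\bigl(R^q\pi_*\Omega_Y^p(\log E)(-E)\bigr)_0 .
\]

\begin{thm}
In this spectral sequence $d_r^{p,q}=0$ unless $p\ge0$, $r\le q+1$ and $p+q\le N-1$, and $E_{N+1}=0$. For every $N$ there is a singularity for which all the remaining differentials $d_r^{p,q}$ with $r\ge1$ are non-zero. In particular, $E_N$ need not vanish.
\end{thm}

\begin{proof}
Steenbrink's theorem \cite[Thm.~2(b)]{Ste85} says that $E_1^{p,q}=0$ for $p+q>N$. This gives the first assertion and shows that $E_{N+1}=E_\infty$. The limit is the cohomology of a small neighborhood of $E$ relative to $E$, which is zero; see \cite[Lemma~14.4]{GKKP11} and \cite[\S5]{Kov13}.

For the example, take $(Y,E)$ from Corollary~\ref{cor:universal}, and let $X$ be the normalization of the image of $Y$ in $\bC^\ell$. The sheaf $\Omega_Y^p(\log E)(-E)$ is the kernel of $\Omega_Y^p\to\Omega_E^p$. So the spectral sequence is that of the filtered complex of germs along $E$ of smooth forms that pull back to zero on $E$. The form $x$ of each witness belongs to this complex. If $d_r[x]$ vanished there, it would vanish on all sufficiently small links, contrary to the proof of Lemma~\ref{lem:detect}.
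\end{proof}

\end{document}
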